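\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\del{\partial}
\newcommand\Precrit{\operatorname{Precrit}}
\newcommand\Crit{\operatorname{Crit}}

\begin{document}

\title[SCHWARZIAN DERIVATIVES OF POLYNOMIAL ITERATES]
{SCHWARZIAN DERIVATIVES OF POLYNOMIAL ITERATES AND THE GAUSS--LUCAS THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of H.~Ye's theorem that $S_{f^n}/d^{2n}$
converges to $-2(\partial G_f)^2$, for $f$ a polynomial of degree $d\geq 2$ not
conjugate to $z^d$. The proof rests on one inequality obtained from the
Gauss--Lucas theorem. It uses no Fatou--Julia theory and no equidistribution
theorem, and it gives an exponential rate of convergence.
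\end{abstract}


\maketitle

\thispagestyle{empty}

\section{Introduction}

The nonlinearity and the Schwarzian derivative of a nonconstant holomorphic
function $f$ are
$$N_f=\frac{f''}{f'},\qquad
S_f=\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2=N_f'-\frac12N_f^2 .$$
For a polynomial $f$ of degree $d\geq 2$ with iterates $f^n$, Hexi Ye \cite{Ye}
determined the limit of $S_{f^n}/d^{2n}$ in terms of the escape-rate function
$$G_f=\lim_{n\to\infty}\frac{\log^+|f^n|}{d^n},\qquad \log^+x=\max(\log x,0).$$
The purpose of this article is to give a simpler proof of that result. The one
map for which it fails shows what has to be proved.

\bigskip

{\bf Example 1.} For $f(z)=z^d$ and $z\neq 0$,
$$\frac{\log|(f^n)'(z)|}{d^n}\to\log|z|,\qquad
\frac{S_{f^n}(z)}{d^{2n}}\to-\frac1{2z^2}
=-2\left(\frac{\del\log|z|}{\del z}\right)^2 .$$
In the unit disk, $\log|z|$ differs from $G_f(z)=\log^+|z|$. The reason is that
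orbits there approach the critical point $0$ so quickly that $\log(1/|f^n(z)|)$
is of order $d^n$. We will see that this speed is possible only for $z^d$ and its
conjugates.

\bigskip

{\bf Local convergence.} Write $\Crit(f^n)$ for the set of zeros of $(f^n)'$ in
$\C$, and put
$$\Precrit(f)=\bigcup_{n\geq1}\Crit(f^n),\qquad
\Omega=\C\setminus\overline{\Precrit(f)}.$$

\begin{theorem}[{\cite[Theorem 1.1]{Ye}}]\label{main}
If a polynomial $f$ of degree $d\geq2$ is not conformally conjugate to $z^d$, then
$$\lim_{n\to\infty}\frac{S_{f^n}(z)}{d^{2n}}
=-2\left(\frac{\del G_f(z)}{\del z}\right)^2$$
uniformly on each compact subset of $\Omega$.
\end{theorem}

We obtain Theorem \ref{main} by differentiating the following estimate, in which
$\delta(z)$ is the Euclidean distance from $z$ to $\Precrit(f)$.

\begin{theorem}\label{estimate}
For $f$ as in Theorem \ref{main} and $\rho=\sqrt{d^2-1}$, there is a constant $M$
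such that
$$\Bigl|\log|(f^n)'(z)|-(d^n-1)G_f(z)\Bigr|
\leq M\rho^n\left(1+\log^+\frac1{\delta(z)}\right)$$
for all $z\in\Omega$ and all $n\geq1$.
\end{theorem}

{\bf Remark.} It will follow that the error in Theorem \ref{main} is
$O((\rho/d)^n)$ on compact sets. The only results we quote are the Gauss--Lucas
theorem (a convex set containing the zeros of a nonconstant polynomial contains
the zeros of its derivative) and the standard facts on differentiating a uniformly
convergent sequence of harmonic functions. Bounded and escaping orbits are treated
together. The theorems of \cite{Ye} on ultralimits and on conjugacy classes are
not discussed here.

\bigskip

{\bf Earlier work.} The proof in \cite{Ye} applies the cocycle formula for the
Schwarzian separately to attracting and parabolic basins, to superattracting
basins, to Siegel disks, and to the basin of infinity. To know that these cases
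cover $\Omega$, one needs the classification of periodic Fatou components and
Sullivan's no wandering domains theorem \cite{Su} (see \cite{ZY} for a recent
proof of the latter). On the basin of infinity, Okuyama and Vigny
\cite[Remark 2.2]{OV} later gave the error term $O(d^{-n})$, which is better there
than ours.

A second route starts from Brolin's equidistribution theorem \cite{Br}. Together
with the chain rule, it implies that $d^{-n}\log|(f^n)'|\to G_f$ in $L^1_{loc}$;
see \cite[\S1]{Ok1} and \cite[\S3]{Ok2}. Theorem \ref{main} can then be deduced as
in \S\ref{differentiate}. The difficulty in that route lies in Brolin's theorem,
whose classical proof uses the theory of equilibrium measures. In our argument,
Lemma \ref{distance} takes the place of both the structure theory of the Fatou set
and Brolin's theorem.

\section{Basic inequalities}\label{basic}

This section contains two lemmas, each proved by factoring a polynomial. From now
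on $f$ is as in Theorem \ref{main}, and we abbreviate $G=G_f$ and $P=\Precrit(f)$.
Thus $\Omega=\{\delta>0\}$. The chain rule shows that $f^{-1}(P)\subset P$.

\subsection{The distance to the precritical set}

The point of the first lemma is that the exponent for $f^2$ is smaller than $d^2$.

\begin{lemma}\label{distance}
There is $\kappa>0$ such that, for all $z\in\C$,
$$\delta(f(z))\geq\kappa\,\delta(z)^{d}
\qquad\text{and}\qquad
\delta(f^2(z))\geq\kappa\,\delta(z)^{d^2-1}.$$
\end{lemma}

\begin{proof}
Let $g$ be $f$ or $f^2$, with degree $D$ and leading coefficient $a$. For $p\in P$,
the zeros $p_1,\dots,p_D$ of $g-p$, listed with multiplicity, lie in $P$. So in
\begin{equation}\label{factor}
|g(z)-p|=|a|\prod_{i=1}^{D}|z-p_i|
\end{equation}
each factor $|z-p_i|$ is at least $\delta(z)$. For $g=f$, taking the infimum over
$p$ gives the first inequality.

Now let $g=f^2$. The set $\Crit(g)=\Crit(f)\cup f^{-1}(\Crit(f))$ contains two
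distinct points $c,c'$. Indeed, if it were a single point $c$, then
$f^{-1}(c)=\{c\}$, so $f(z)-c=b(z-c)^d$ for some $b\neq0$, and $f$ would be
conjugate to $z^d$.

The closed disk with center $z$ and radius $\max_i|z-p_i|$ contains the zeros of
$g-p$. By the Gauss--Lucas theorem it contains $c$ and $c'$, so its radius is at
least $|c-c'|/2$. Using this bound for the largest factor in \eqref{factor}, we get
$$|g(z)-p|\geq\tfrac12\,|a|\,|c-c'|\,\delta(z)^{d^2-1}.$$
Taking the infimum over $p$ gives the second inequality.
\end{proof}

Notes: Lemma \ref{distance} is an explicit one-variable inequality of
{\L}ojasiewicz type. The idea of iterating such an inequality, with an exponent
smaller than the degree, comes from the work of Forn{\ae}ss and Sibony \cite{FS}
and of Dinh and Sibony \cite[\S4]{DS} on equidistribution in projective spaces.
Here it is applied directly to the distance to $\Precrit(f)$.

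\subsection{The escape-rate function}

The function $h(z)=\frac1d\log^+|f(z)|-\log^+|z|$ is bounded on $\C$, and
telescoping gives $G(z)=\log^+|z|+\sum_{k\geq0}d^{-k}h(f^k(z))$. So the limit
defining $G$ exists, and we have the familiar properties
\begin{equation}\label{green}
G\circ f=d\cdot G,\qquad G(z)-\log^+|z|\ \text{ is bounded on }\C.
\end{equation}

\begin{lemma}\label{onestep}
There is a constant $C$ such that, for all $z\in\Omega$,
$$\Bigl|\log|f'(z)|-(d-1)G(z)\Bigr|\leq C+(d-1)\log^+\frac1{\delta(z)}.$$
\end{lemma}

\begin{proof}
Up to an additive constant, $\log|f'(z)|$ is the sum of $\log|z-c|$ over the $d-1$
zeros $c$ of $f'$, listed with multiplicity. For each of them,
$$\log|z-c|-G(z)=\bigl(\log^+|z-c|-G(z)\bigr)-\log^+\frac1{|z-c|}.$$
The term in parentheses is bounded by \eqref{green}, and $|z-c|\geq\delta(z)$
because $c\in P$.
\end{proof}

\section{Local convergence of $S_{f^n}$}\label{convergence}

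We now sum Lemma \ref{onestep} along an orbit and differentiate the result.

\subsection{The derivative of $f^n$}\label{sum}

Lemma \ref{distance} shows that $f(\Omega)\subset\Omega$, so Lemma \ref{onestep}
applies at every point of an orbit starting in $\Omega$.

\medskip

{\bf Proof of Theorem \ref{estimate}.} Enlarge the constant $C$ of Lemma
\ref{onestep} so that $C\geq\log^+(1/\kappa)$, and set
$\lambda=C+\log^+(1/\delta)$ on $\Omega$. Since $d\geq2$ and $\rho^2=d^2-1\geq2$,
Lemma \ref{distance} gives
$$\lambda\circ f\leq 2C+d\log^+\frac1\delta\leq d\,\lambda,\qquad
\lambda\circ f^2\leq 2C+\rho^2\log^+\frac1\delta\leq\rho^2\lambda .$$
Hence $\lambda\circ f^k\leq d\rho^k\lambda$ for all $k\geq0$. By the chain rule
and $G\circ f^k=d^kG$,
\begin{equation}\label{chain}
\log|(f^n)'|-(d^n-1)G=\sum_{k=0}^{n-1}\bigl(\log|f'|-(d-1)G\bigr)\circ f^k .
\end{equation}
By Lemma \ref{onestep}, the absolute value of the right side is at most
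$$(d-1)\sum_{k=0}^{n-1}\lambda\circ f^k\leq\frac{d(d-1)}{\rho-1}\,\rho^n\lambda ,$$
which proves the theorem. \qed

\subsection{The Schwarzian derivative of $f^n$}\label{differentiate}

Write $\del=\del/\del z$. If $\varphi$ is holomorphic and has no zeros, then
$\log|\varphi|$ is harmonic and $2\del\log|\varphi|=\varphi'/\varphi$.

\medskip

{\bf Proof of Theorem \ref{main}.} The functions $u_n=d^{-n}\log|(f^n)'|$ are
harmonic on $\Omega$, and $N_{f^n}=2d^n\del u_n$. Therefore
\begin{equation}\label{schwarzian}
\frac{S_{f^n}}{d^{2n}}=\frac{2}{d^{n}}\,\del^2u_n-2(\del u_n)^2 .
\end{equation}
By Theorem \ref{estimate}, $u_n-G=O((\rho/d)^n)$ on each compact subset of
$\Omega$, and $\rho<d$. A locally uniform limit of harmonic functions is harmonic,
and the derivatives of every order converge locally uniformly as well. So $G$ is
harmonic on $\Omega$, and $\del u_n\to\del G$ and $\del^2u_n\to\del^2G$ locally
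uniformly there. The right side of \eqref{schwarzian} thus converges locally
uniformly to $-2(\del G)^2$. \qed

\bigskip

{\bf Remark.} The interior gradient estimate for the harmonic function $u_n-G$
gives $\del u_n-\del G=O((\rho/d)^n)$ on compact subsets of $\Omega$. On such sets
we therefore have
$$\frac{N_{f^n}}{d^n}=2\,\del G+O\bigl((\rho/d)^n\bigr),\qquad
\frac{S_{f^n}}{d^{2n}}=-2(\del G)^2+O\bigl((\rho/d)^n\bigr).$$
The first formula recovers the convergence of nonlinearities in
\cite[Theorem 3.3]{Ye}, with the factor $2$ as in \cite[Remark 2.2]{OV}.

\medskip

Notes: Okuyama used a form of the identity \eqref{chain} to prove that $u_n\to G$
on the basin of infinity, away from $\Precrit(f)$ \cite[Lemma 3.2]{Ok1}. In
\cite[\S4]{Ok1} he combined it with a theorem of Drasin and Okuyama \cite{DO} to
obtain an integrated counterpart of Theorem \ref{estimate}, with a sharper
exponential rate. Formula \eqref{schwarzian} is the usual expression of the
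Schwarzian through the logarithm of a conformal factor; compare \cite{OS} and the
remark following \cite[Theorem 3.2]{Ye}, where this point of view is taken on the
basin of infinity.

\end{document}
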